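\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{On long serial symmetric basis-exchanges in matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that any two disjoint bases of a matroid of rank $r$ admit $\lfloor\log_6 r\rfloor$ consecutive symmetric exchanges in which no element moves twice. The best bound known so far was three. The elements that leave the first basis can be confined to any large enough subset of it, but they cannot be prescribed exactly: a binary matroid of rank 8 is presented that disproves a conjecture of Kotlar and Ziv. When elements may move more than once, a full serial symmetric exchange is shown to exist in every matroid representable in characteristic zero.
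\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a matroid on a finite ground set $E$. We write $X+x$ and $X-x$ for the result of adding an element to a set and of removing one from it. The closure of $X$ is denoted by $\cl(X)$. If $D$ is a basis and $x\notin D$, then $C(x,D)$ is the unique circuit in $D+x$; for $y\in D$, the set $D-y+x$ is a basis exactly when $y\in C(x,D)$. The circuits of the dual matroid $M^*$ are the \emph{cocircuits} of $M$, and a circuit and a cocircuit never have exactly one element in common. These and the other standard facts used below can be found in Oxley~\cite{Oxley}.

Let $A$ and $B$ be disjoint bases. A \emph{symmetric exchange} replaces them by $A-a+b$ and $B-b+a$, where $a\in A$, $b\in B$, and both new sets are bases. A \emph{serial symmetric exchange} is a sequence of such steps, each applied to the outcome of the previous one, and its \emph{length} is the number of steps. It is \emph{full} if it turns $(A,B)$ into $(B,A)$, and \emph{monotone} if no element moves twice. The following problem goes back to Gabow~\cite{Gabow}.

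\medskip
\noindent\textbf{Basis-Exchange Problem:} Do any two disjoint bases of a matroid of rank $r$ admit a monotone serial symmetric exchange of length $r$?
\medskip

The answer is positive for graphic matroids \cite{CM,KUM}, sparse paving matroids \cite{Bonin}, split matroids \cite{BS} and regular matroids \cite{BMS}. Kotlar and Ziv~\cite{KZ} settled rank 4, and rank 5 was settled by computer in \cite{GMOSY}. The general case is open (see \cite{BZ} for a recent account). Larson~\cite{Larson} has disproved the related conjecture of White, that any two pairs of bases with the same multiset union are connected by symmetric exchanges.

Three questions surrounding the Basis-Exchange Problem are considered here. The first, raised by Kotlar~\cite{Kotlar}, is how long a monotone exchange can be guaranteed in an arbitrary matroid. Length two was obtained in \cite{KZ} and length three in \cite{Kotlar}. To our knowledge nothing longer was known, however large the rank (see \cite[Remark 4.4]{BMS}). The second is the conjecture of Kotlar and Ziv~\cite{KZ} that for every $S\subseteq A$ there is a monotone exchange in which the elements leaving $A$ are exactly those of $S$. They proved it for $|S|=2$, and McGuinness~\cite{McG} proved it for $|S|=3$ in binary matroids. The third, also asked in \cite{Kotlar}, is whether a full exchange exists when monotonicity is dropped. Apart from special classes of matroids, this is known up to rank 8, by computer-assisted work of Ercan~\cite{Ercan}.

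Some further terminology will be needed. We always restrict $M$ to $E=A\cup B$ and put $M_1=M$ and $M_2=M^*$. Fundamental circuits and closures in $M_i$ are denoted by $C_i$ and $\cl_i$. A \emph{common basis} is a basis of both $M_1$ and $M_2$, that is, a basis of $M$ whose complement is also a basis. For a common basis $D$ and $a\notin D$ let
\[
\Sym(a,D)=\bigl(C_1(a,D)\cap C_2(a,D)\bigr)-a .
\]
This is the set of all $b\in D$ for which $D-b+a$ is a common basis. It is never empty, because the circuit $C_1(a,D)$ and the cocircuit $C_2(a,D)$ share the element $a$. A serial symmetric exchange will be recorded by the sequence of common bases that take the place of $B$.

Section~\ref{sec2} studies an element that is exchangeable with many others. In Section~\ref{sec3} this is used to prove the main result: every $S\subseteq A$ with $|S|\ge 6^k$ contains $k$ elements that can be exchanged consecutively with $k$ elements of $B$. In Section~\ref{sec4} the conjecture of Kotlar and Ziv is disproved, already for $|S|=4$ in a binary matroid. Section~\ref{sec5} answers the third question positively for matroids representable in characteristic zero. The Basis-Exchange Problem itself is not resolved here.

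\section{Exchanging elements through a hub}\label{sec2}
We begin with a standard observation.

\begin{lem}\label{lem:tri}
Let $D$ be a basis of a matroid, let $u_1,\dots,u_g\notin D$ be distinct, and let $v_1,\dots,v_g\in D$ be distinct. Suppose that $v_l\in C(u_l,D)$ for all $l$, and that $v_l\notin C(u_m,D)$ whenever $m>l$. Then $(D\setminus\{v_1,\dots,v_g\})\cup\{u_1,\dots,u_g\}$ is a basis.
\end{lem}
\begin{proof}
The set $D'=D-v_1+u_1$ is a basis. For $m>1$ the circuit $C(u_m,D)$ lies in $D'+u_m$, so it equals $C(u_m,D')$. The result follows by induction on $g$.
\end{proof}

Throughout this section and the next a set $S\subseteq A$ is fixed.

\begin{defn}
A common basis $D$ is \emph{reachable at depth $j$} if it is obtained from $B$ by a monotone serial symmetric exchange of length $j$ and $D\cap A\subseteq S$. A \emph{hub of depth $j$} is a triple $(D,h,R)$ such that $D$ is reachable at depth $j$, $h\in D\cap B$, $\emptyset\ne R\subseteq S\setminus D$, and $h\in\Sym(a,D)$ for every $a\in R$. The \emph{size} of the hub is $|R|$.
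\end{defn}

Thus a hub of depth $j$ provides a monotone exchange of length $j+1$ whose last step can be taken with any element of $R$. The freedom to revise this step plays the part that the correcting exchanges play in \cite{Kotlar}.

\begin{notn}\label{notn}
Let $(D,h,R)$ be a hub and let $L=(D\cap B)-h$. For $b\in L$ and $i\in\{1,2\}$, the matroid $M_i/(D-h-b)$ has rank 2. No $a\in R$ is a loop of it, since $D-h+a$ is a basis of $M_i$. Hence its parallel classes partition $R$, and we write $a\sim_{i,b}z$ if $a$ and $z$ lie in the same class. For distinct $a,z\in R$,
\begin{equation}\label{eq:class}
a\not\sim_{i,b}z
\iff D-h-b+z+a\text{ is a basis of }M_i
\iff b\in C_i(a,D-h+z).
\end{equation}
Let $P_b$ be the complement in $R$ of a largest class of $\sim_{1,b}$, and let $Q_b$ be the complement in $R$ of a largest class of $\sim_{2,b}$. Finally, let $\Gamma$ be the directed graph on $R$ with an edge $u\to v$ whenever $u\in P_b$ and $v\in Q_b$ for some $b\in L$. Loops are allowed.
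\end{notn}

\begin{lem}\label{lem:pattern}
Let $(D,h,R)$ be a hub and let $i\in\{1,2\}$. Let $b_1,\dots,b_g\in L$ be distinct and let $z,u_1,\dots,u_g\in R$ be distinct. Suppose that $u_l\not\sim_{i,b_l}z$ for all $l$, and that $u_m\sim_{i,b_l}z$ whenever $m>l$. Then
\[
(D\setminus\{h,b_1,\dots,b_g\})\cup\{z,u_1,\dots,u_g\}
\]
is a basis of $M_i$.
\end{lem}
\begin{proof}
By \eqref{eq:class}, Lemma~\ref{lem:tri} applies to the basis $D-h+z$ of $M_i$ with $v_l=b_l$.
\end{proof}

So far the duality between $M_1$ and $M_2$ has not been used. It enters in the next proposition.

\begin{prop}\label{prop:cycle}
If $(D,h,R)$ is a hub of depth $j$ and $|R|>2(j+1)$, then $\Gamma$ has a directed cycle, possibly a loop.
\end{prop}
\begin{proof}
Suppose not. Then $R$ can be ordered as $r_1,\dots,r_n$ so that every edge $r_u\to r_v$ has $v<u$. Each of $M_1/L$ and $M_2/L$ has rank $|D|-|L|=j+1$. Therefore each of the two conditions
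\[
r_m\in\cl_1\bigl(L\cup\{r_1,\dots,r_{m-1}\}\bigr),\qquad
r_m\in\cl_2\bigl(L\cup\{r_{m+1},\dots,r_n\}\bigr)
\]
fails for at most $j+1$ indices $m$. Choose $m$ for which both hold. There are circuits $K_1$ of $M_1$ and $K_2$ of $M_2$ with
\[
r_m\in K_1\subseteq L\cup\{r_1,\dots,r_m\},\qquad
r_m\in K_2\subseteq L\cup\{r_m,\dots,r_n\}.
\]
A circuit and a cocircuit cannot meet in $r_m$ alone, so $K_1\cap K_2$ contains some $b\in L$.

Suppose that $K_1\cap P_b=\emptyset$. Then all the elements of $K_1\cap R$ lie in the $\sim_{1,b}$-class of $r_m$, so that $K_1-b\subseteq\cl_1(D-h-b+r_m)$. Since $K_1$ is a circuit, $b$ lies in this closure too. This is impossible, because $D-h+r_m$ is a basis. Hence $P_b$ contains some $r_u$ with $u\le m$. In the same way $Q_b$ contains some $r_v$ with $v\ge m$. The edge $r_u\to r_v$ contradicts the choice of the order.
\end{proof}

\section{Arbitrarily many consecutive symmetric exchanges}\label{sec3}
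The main step is to show that a large hub gives rise to a deeper one, at the cost of a bounded factor per exchange. The proof passes to a shortest cycle of an exchange graph, as is customary in matroid intersection.

\begin{lem}\label{lem:grow}
Suppose there is a hub of depth $j$ and size $n>2(j+1)$. Then for some $g\ge1$ there is a hub of depth $j+g$ and size at least $n/5^g$.
\end{lem}
\begin{proof}
Let $(D,h,R)$ be the given hub, keep Notation~\ref{notn}, and assume to the contrary that
\begin{equation}\label{eq:small}
\text{for every $g\ge1$, every hub of depth $j+g$ has size less than $n/5^g$.}
\end{equation}
The plan is as follows. We first show that the sets $P_b$ and $Q_b$ that produce edges of $\Gamma$ are small. We then exchange the vertices of a shortest cycle of $\Gamma$ one after another. Assumption \eqref{eq:small} will imply that this spoils only a part of $R$, and the unspoiled part will give a hub that violates \eqref{eq:small}.

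\begin{claim}\label{cl:1}
If $b\in L$ and both $P_b$ and $Q_b$ are nonempty, then $P_b\cap Q_b=\emptyset$ and $|P_b|,|Q_b|<n/5$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:1}]
\renewcommand{\qedsymbol}{}
Write $[a]_i$ for the $\sim_{i,b}$-class of $a$, and call $a,a'\in R$ \emph{separated} if $[a]_1\ne[a']_1$ and $[a]_2\ne[a']_2$. In that case $b\in\Sym(a',D-h+a)$, by \eqref{eq:class}. Since $D-h+a$ is reachable at depth $j+1$, it follows from \eqref{eq:small} that each element of $R$ is separated from fewer than $n/5$ elements.

Both partitions have at least two classes, so a separated pair exists. Indeed, take $u,v$ with $[u]_1\ne[v]_1$. If they are not separated, then any $w\notin[u]_2=[v]_2$ is separated from at least one of them.

Let $e,f$ be separated. More than $3n/5$ elements are separated from neither $e$ nor $f$, and these form the union of
\[
Z=[e]_1\cap[f]_2\qquad\text{and}\qquad Z'=[e]_2\cap[f]_1 .
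\]
Every element of $Z$ is separated from every element of $Z'$. If both sets were nonempty, each would have fewer than $n/5$ elements. So, interchanging $e$ and $f$ if necessary, we have $|Z|>3n/5$. Consequently $P_b=R\setminus[e]_1$ and $Q_b=R\setminus[f]_2$.

An element of $P_b\cap Q_b$ would be separated from all of $Z$, so $P_b\cap Q_b=\emptyset$. This means that $P_b\subseteq[f]_2$ and $Q_b\subseteq[e]_1$. Thus every element of $P_b$ is separated from $e$ and every element of $Q_b$ is separated from $f$, which gives the bounds.
\end{proof}

By Proposition~\ref{prop:cycle}, $\Gamma$ has a directed cycle. Let $a_1\to a_2\to\dots\to a_g\to a_1$ be a shortest one, with indices read modulo $g$. By Claim~\ref{cl:1} there are no loops, so $g\ge2$. For each $l$ choose $b_l\in L$ with $a_l\in P_{b_l}$ and $a_{l+1}\in Q_{b_l}$, and abbreviate $P_l=P_{b_l}$ and $Q_l=Q_{b_l}$. A shortest cycle has no chords, so
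\begin{equation}\label{eq:chord}
P_l\cap\{a_1,\dots,a_g\}=\{a_l\},\qquad Q_l\cap\{a_1,\dots,a_g\}=\{a_{l+1}\}.
\end{equation}
In particular $b_1,\dots,b_g$ are distinct. Moreover,
\begin{equation}\label{eq:PQ}
P_l\cap Q_t=\emptyset\qquad\text{for }1\le l\le t\le g-1 .
\end{equation}
For $l=t$ this is Claim~\ref{cl:1}. For $l<t$, an element $z\in P_l\cap Q_t$ would give a closed walk $z\to a_{l+1}\to\dots\to a_t\to z$ of length $t-l+1<g$.

For $1\le t\le g$ put
\[
D_t=(D\setminus\{h,b_1,\dots,b_{t-1}\})\cup\{a_1,\dots,a_t\},\qquad
Q_t'=Q_t\setminus(Q_1\cup\dots\cup Q_{t-1}).
\]

\begin{claim}\label{cl:2}
For $1\le t\le g$ the set $D_t$ is reachable at depth $j+t$. For $1\le t\le g-1$ the triple $(D_t,b_t,Q_t')$ is a hub.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:2}]
\renewcommand{\qedsymbol}{}
Let $t\le g-1$ and $z\in Q'_t$. By \eqref{eq:chord}, $z\notin\{a_1,\dots,a_t\}$. We show that $D_t-b_t+z$ is a common basis.

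By \eqref{eq:PQ}, $z$ lies in none of $P_1,\dots,P_t$. So for $l\le t$ the $\sim_{1,b_l}$-class of $z$ is $R\setminus P_l$. By \eqref{eq:chord}, Lemma~\ref{lem:pattern} applies in $M_1$ to $b_1,\dots,b_t$, with $(u_1,\dots,u_t)=(a_1,\dots,a_t)$.

By \eqref{eq:chord}, $a_1$ lies in none of $Q_1,\dots,Q_t$. So for $l\le t$ the $\sim_{2,b_l}$-class of $a_1$ is $R\setminus Q_l$. Put $(u_1,\dots,u_t)=(a_2,\dots,a_t,z)$. Then $u_l\in Q_l$, and $u_m\notin Q_l$ for $m>l$. Hence Lemma~\ref{lem:pattern} applies in $M_2$, with $a_1$ in the role of $z$.

Both applications concern the set $D_t-b_t+z$, which is therefore a common basis. Now $D_1=D-h+a_1$ is reachable at depth $j+1$. Also $a_{t+1}\in Q_t'$, by \eqref{eq:chord}, and $D_{t+1}=D_t-b_t+a_{t+1}$. The claim follows by induction on $t$.
\end{proof}

By Claim~\ref{cl:2} and \eqref{eq:small}, $|Q'_t|<n/5^t$ for $t\le g-1$. By Claim~\ref{cl:1}, $|Q_g|<n/5$. Hence
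\[
|Q_1\cup\dots\cup Q_g|<\frac n4+\frac n5=\frac{9n}{20}.
\]
Interchanging $M_1$ and $M_2$ does not affect the common bases or the hubs. It interchanges $P_b$ and $Q_b$ and reverses every edge of $\Gamma$. The same argument, applied to the reversed cycle with the same elements $b_l$, therefore gives $|P_1\cup\dots\cup P_g|<9n/20$. Thus the set
\[
R'=R\setminus(P_1\cup\dots\cup P_g\cup Q_1\cup\dots\cup Q_g)
\]
has more than $n/10$ elements, and it contains no vertex of the cycle.

Let $z\in R'$. By \eqref{eq:chord}, Lemma~\ref{lem:pattern} applies to $b_1,\dots,b_g$ and $z$, in $M_1$ with $u_l=a_l$ and in $M_2$ with $u_l=a_{l+1}$. So $D_g-b_g+z$ is a common basis. It follows that $(D_g,b_g,R')$ is a hub of depth $j+g$. Its size exceeds $n/10$, and $n/10>n/5^g$ because $g\ge2$. This contradicts \eqref{eq:small}.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ and $B$ be disjoint bases of a matroid, let $k\ge2$, and let $S\subseteq A$ satisfy
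\[
|S|>6(k-1)5^{k-2}.
\]
Then there are distinct $a_1,\dots,a_k\in S$ and distinct $b_1,\dots,b_k\in B$ such that
\[
(A\setminus\{a_1,\dots,a_t\})\cup\{b_1,\dots,b_t\}
\quad\text{and}\quad
(B\setminus\{b_1,\dots,b_t\})\cup\{a_1,\dots,a_t\}
\]
are bases for $t=1,\dots,k$. In particular, any two disjoint bases of a matroid of rank $r\ge1$ admit a monotone serial symmetric exchange of length $\lfloor\log_6r\rfloor$.
\end{thm}
\begin{proof}
Assume that no common basis is reachable at depth $k$. We first find a large hub and then apply Lemma~\ref{lem:grow}.

Call a pair $(D,R)$ \emph{clean of depth $j$} if $D$ is reachable at depth $j$, $R\subseteq S\setminus D$, and for every $s\in D\cap A$ there is $i\in\{1,2\}$ with $R\subseteq\cl_i(D-s)$. The pair $(B,S)$ is clean of depth 0. Choose a clean pair $(D,R)$ whose depth $j$ is largest subject to $|R|\ge|S|/3^j$.

Take $a\in R$ and $b\in\Sym(a,D)$. Then $a\notin\cl_i(D-b)$ for both $i$, so $b\in B$, because the pair is clean. The set $R$ is covered by
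\[
R_0=\{x\in R: b\in\Sym(x,D)\},\quad R_1=R\cap\cl_1(D-b),\quad R_2=R\cap\cl_2(D-b).
\]
The set $D'=D-b+a$ is reachable at depth $j+1$, and we check that $(D',R_i)$ is clean for $i=1,2$. We have $a\notin R_i$ and $R_i\subseteq\cl_i(D'-a)$. If $s\in D\cap A$ and $R\subseteq\cl_{i'}(D-s)$, then $D'-s$ is an independent subset of $\cl_{i'}(D-s)$ of size $|D-s|$. Hence $\cl_{i'}(D'-s)=\cl_{i'}(D-s)\supseteq R_i$, as required.

By the choice of $j$, both $R_1$ and $R_2$ have fewer than $|R|/3$ elements. So $(D,b,R_0)$ is a hub of depth $j$ and size at least $|S|/3^{j+1}\ge|S|/(3\cdot5^j)$.

Now choose a hub whose depth $d$ is largest subject to its size $n$ being at least $|S|/(3\cdot5^d)$. A hub of depth $d$ gives a common basis reachable at depth $d+1$, so $d\le k-2$. By Lemma~\ref{lem:grow} and the choice of $d$, we have $n\le2(d+1)$. Hence
\[
|S|\le3\cdot5^d\cdot2(d+1)\le6(k-1)5^{k-2},
\]
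a contradiction.

For the last assertion take $S=A$. The binomial theorem gives $6^{k-1}>(k-1)5^{k-2}$, so the hypothesis holds whenever $r\ge6^k$ and $k\ge2$. Length one is always available.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} gives four consecutive exchanges from rank 451 on, and $(1-o(1))\log_5r$ of them as $r\to\infty$. For bases that are not disjoint it applies with $r$ replaced by $|A\setminus B|$, after contracting $A\cap B$.
\end{rem}

\section{The case of a prescribed subset}\label{sec4}
The conjecture of Kotlar and Ziv asserts that the conclusion of Theorem~\ref{thm:main} holds with $k=|S|$. In order to disprove it, the exchanges are first expressed in terms of matrices.

Suppose that $M$ is represented over a field $F$ and that $S\subseteq A$. Define two matrices $X$ and $Y$, with rows indexed by $B$ and columns indexed by $S$, as follows. The entry $X_{ba}$ is the coefficient of $b$ when $a$ is expanded in the basis $B$. The entry $Y_{ba}$ is the coefficient of $a$ when $b$ is expanded in the basis $A$. Substituting one expansion into the other gives $X^TY=I$. For $S_0\subseteq S$ and $T\subseteq B$ of equal size,
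\begin{equation}\label{eq:det}
\begin{split}
(B\setminus T)\cup S_0\text{ is a basis}&\iff\det X[T,S_0]\ne0,\\
(A\setminus S_0)\cup T\text{ is a basis}&\iff\det Y[T,S_0]\ne0.
\end{split}
\end{equation}

\begin{lem}\label{lem:complete}
Every pair of $r\times k$ matrices over $F$ with $X^TY=I$ arises in this way from two disjoint bases of an $F$-representable matroid of rank $r$.
\end{lem}
\begin{proof}
Represent $B$ by the unit vectors of $F^r$, $S$ by the columns of $X$, and $A\setminus S$ by a basis of the kernel of $Y^T$. Since $Y^TX=I$, the set $A$ is a basis, and $Y^T$ maps each vector to the list of its $S$-coordinates in this basis.
\end{proof}

\begin{thm}\label{thm:KZ}
There are disjoint bases $A$ and $B$ of a binary matroid of rank 8, and a set $S\subseteq A$ with $|S|=4$, such that $S$ is not the set of elements leaving $A$ in any monotone serial symmetric exchange.
\end{thm}
\begin{proof}
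Over $GF(2)$ let
\[
X=\begin{pmatrix}
0&0&1&1\\ 1&1&0&1\\ 1&1&1&0\\
0&0&1&0\\ 0&1&0&0\\ 1&0&0&0\\
1&1&0&1\\ 0&0&1&1
\end{pmatrix},\qquad
Y=\begin{pmatrix}
1&0&0&0\\ 0&0&1&0\\ 0&0&0&1\\
1&1&0&0\\ 1&0&1&1\\ 0&1&1&1\\
1&1&0&0\\ 0&1&1&1
\end{pmatrix},
\]
with rows $b_1,\dots,b_8$ and columns $a_1,\dots,a_4$. Direct multiplication gives $X^TY=I$, so Lemma~\ref{lem:complete} provides $A$, $B$ and $S=\{a_1,\dots,a_4\}$. Suppose that $S$ is exchanged monotonically with a set $T\subseteq B$.

Each of the first six rows of $X$ has support disjoint from that of the same row of $Y$. By \eqref{eq:det}, the first step must therefore use $b_7$ or $b_8$.

On the other hand, $X[T,S]$ and $Y[T,S]$ are both nonsingular. Rows $1,2,3,7,8$ of $X$ lie in the set $\{0011,1101,1110\}$, which has rank 2. Rows $4,5,6,7,8$ of $Y$ lie in the set $\{1100,1011,0111\}$, which also has rank 2. Hence
\[
4+|T\cap\{b_7,b_8\}|=|T\cap\{b_1,b_2,b_3,b_7,b_8\}|+|T\cap\{b_4,\dots,b_8\}|\le4 .
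\]
So $T$ contains neither $b_7$ nor $b_8$, a contradiction.
\end{proof}

\begin{rem}
By the result of McGuinness~\cite{McG}, four is the least possible size of $S$ in a binary counterexample. Direct sums with parallel pairs give counterexamples with $S$ of every larger size. The direct sum of $m$ copies of the example has a set $S$ of size $4m$ from which at most $3m$ elements can be exchanged monotonically. Thus, for a prescribed set, the length in Theorem~\ref{thm:main} cannot be raised to $c|S|$ with $c>3/4$.
\end{rem}

\begin{rem}
The example does not answer the Basis-Exchange Problem. One may take $a_5=b_4+b_7$, $a_6=b_6+b_8$, $a_7=b_4+b_5+b_6$ and $a_8=b_1+b_2+b_3+b_5$. Exchanging $a_1,a_5,a_3,a_4,a_2,a_7,a_6,a_8$ with $b_7,b_4,b_2,b_3,b_5,b_6,b_8,b_1$, in this order, is then a full monotone exchange.
\end{rem}

The same obstruction occurs in every positive characteristic.

\begin{prop}
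For every prime $p$ the conjecture of Kotlar and Ziv fails, with $|S|=2p$, in some matroid representable over $GF(p)$.
\end{prop}
\begin{proof}
Let $V=GF(p)^{2p}$, with unit vectors $e_j$. Let $U\subseteq V$ be the row space of a representation of a connected matroid of rank $p$ on $2p$ elements, for instance a circuit of size $p+1$ with $p-1$ parallel elements added. Then $U^\perp$ represents the dual matroid, which is also connected. Consider pairs of vectors $(x,y)$ of three types:
\begin{enumerate}
\item $x\in U$ and $y=e_j$, where $x_j=0$;
\item $x=e_j$ and $y\in U^\perp$, where $y_j=0$;
\item $x\in U$ and $y\in U^\perp$.
\end{enumerate}
We claim that $I$ is a linear combination of the matrices $xy^T$. It suffices to show that a matrix $N$ with $y^TNx=0$ for all these pairs has trace zero.

The pairs of type (3) give $NU\subseteq U$. The pairs of type (1) then give scalars $\lambda_j$ with $(Nx)_j=\lambda_jx_j$ for all $x\in U$. The coordinates in a circuit of the matroid satisfy a linear relation on $U$ that is unique up to scaling. Applying this relation to $Nx$ shows that $\lambda_j$ is constant on the circuit. By connectivity, $N$ acts on $U$ as a scalar $\lambda$. In the same way $N^T$ acts on $U^\perp$ as a scalar $\mu$, that is, $N$ acts as $\mu$ on $V/U$. The trace of $N$ is $p\lambda+p\mu=0$, which proves the claim.

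Hence there are matrices with $X^TY=I$ whose corresponding rows are, up to scalars, pairs of the three types. Apply Lemma~\ref{lem:complete}. In pairs of types (1) and (2) the supports are disjoint, so a monotone exchange of $S$ with a set $T$ must begin with a row of type (3). But $T$ has $2p$ rows, at most $p$ of which have type (1) or (3), and at most $p$ of which have type (2) or (3). So $T$ has no row of type (3), a contradiction.
\end{proof}

\section{The case of characteristic zero}\label{sec5}
If elements may move more than once, then in characteristic zero every subset of a basis can be exchanged serially. The proof rests on a Grassmann--Pl\"ucker relation. Oki and Schwarcz~\cite{OS} used determinantal identities, under a similar restriction on the field, to produce symmetric exchanges of sets. The point here is that the relation survives restriction to the pairs of bases that can be reached by single exchanges.

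\begin{thm}\label{thm:zero}
Let $A$ and $B$ be disjoint bases of a matroid representable over a field $F$, and let $S\subseteq A$. Suppose that the characteristic of $F$ is zero or greater than $|S|$. Then some serial symmetric exchange, in which no element of $A\setminus S$ ever moves, exchanges $S$ with a subset of $B$. In particular, if $F$ has characteristic zero, then $A$ and $B$ admit a full serial symmetric exchange.
\end{thm}
\begin{proof}
Let $k=|S|\ge1$ and $G=S\cup B$. With $X$ and $Y$ as in Section~\ref{sec4}, form the matrices
\[
\widehat X=\begin{pmatrix}I\\X\end{pmatrix},\qquad
\widehat Y=\begin{pmatrix}-I\\Y\end{pmatrix},
\]
whose rows are indexed by $G$. Then $\widehat X^T\widehat Y=0$. For a $k$-subset $U$ of $G$ let
\[
w(U)=\det\widehat X[U]\,\det\widehat Y[U],
\]
with the rows taken in the same order in both factors. By \eqref{eq:det}, $w(U)\ne0$ if and only if $(A\setminus S)\cup U$ and $G\setminus U$ are both bases.

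Let $J\subseteq G$ have $k-1$ elements. Expanding along the row outside $J$, we obtain vectors $\xi,\eta\in F^S$ with $w(J+e)=(\widehat X\xi)_e(\widehat Y\eta)_e$ for all $e\notin J$. The right-hand side is zero for $e\in J$. Therefore
\begin{equation}\label{eq:GP}
\sum_{e\in G\setminus J}w(J+e)=\xi^T\widehat X^T\widehat Y\eta=0 .
\end{equation}

Consider the graph on the sets $U$ with $w(U)\ne0$, in which two sets are adjacent if they have $k-1$ common elements. Its edges are the symmetric exchanges that do not move $A\setminus S$. Let $\mathcal C$ be the component containing $S$. The vertices of the form $J+e$ are pairwise adjacent, so either all or none of them lie in $\mathcal C$. Hence \eqref{eq:GP} remains true when the sum is restricted to the sets in $\mathcal C$.

Let $W_j$ be the sum of $w(U)$ over all $U\in\mathcal C$ with $|U\cap B|=j$. For $0\le j<k$, add up the restricted relations over all $J$ with $|J\cap B|=j$. A set $U$ with $|U\cap B|=j$ is counted $k-j$ times, and a set with $|U\cap B|=j+1$ is counted $j+1$ times. Thus
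\[
(k-j)W_j+(j+1)W_{j+1}=0 .
\]
Since $k!\ne0$ in $F$, it follows that $W_k=(-1)^kW_0=(-1)^kw(S)\ne0$. So $\mathcal C$ contains a set $T\subseteq B$, and a path from $S$ to $T$ is the required exchange. For the last assertion take $S=A$.
\end{proof}

\begin{rem}
The proof gives no useful bound on the length of the exchange, and we do not know whether the assumption on the characteristic is needed. For monotone exchanges in arbitrary matroids, the gap between the length $\lfloor\log_6r\rfloor$ of Theorem~\ref{thm:main} and the conjectured length $r$ remains open. Theorem~\ref{thm:KZ} shows that it cannot be closed by exchanging the elements of $A$ in an order, or even with an initial set, that is fixed arbitrarily in advance.
\end{rem}

\end{document}
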